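\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Nqklt}{Nqklt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathscr O}

\title[Effective freeness and singularities]{Effective freeness for quasi-log canonical pairs via minimal log discrepancies and local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{effective freeness, point separation, quasi-log canonical pairs, minimal log discrepancy, local volume}

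\begin{document}
\begin{abstract}
We show that the constants in the Angehrn--Siu type freeness theorem for quasi-log canonical pairs decrease as the point becomes more singular. The degree required of a proper subvariety is proportional to the minimal log discrepancy, truncated at one. The degree required of the minimal stratum is proportional to the local volume. Neither factor can be multiplied by a constant smaller than one. We also separate finite sets, and show that for log smooth pairs the sharp Fujita type bound is the minimal log discrepancy.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Quasi-log canonical (qlc) pairs, introduced by Ambro \cite{A1}, include log canonical pairs, unions of their log canonical centers, and projective semi-log canonical pairs \cite{F2}. Let $[X,\omega]$ be a projective qlc pair and let $M$ be a Cartier divisor such that $N=M-\omega$ is ample. Extending \cite{AS} and \cite{F1}, H.~Liu \cite[Theorem 1.1]{L1} proved that $\cO_X(M)$ is generated at $x$ if $N^k\cdot Z>c(k)^k$ for all $k$-dimensional subvarieties $Z\ni x$, where $\sum_k k/c(k)\le1$. This gives a quadratic bound in Fujita's freeness problem. For smooth varieties the bound was improved in \cite{Hei}, \cite{GL} and \cite{Han}, and Fujita's conjecture has recently been proved in \cite{O}. Its analogue for qlc pairs is treated in dimension at most three in \cite{FL2} and \cite{L2}.

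These bounds depend only on the dimension. On normal surfaces, however, less positivity is needed at singular points than at smooth ones (\cite{KaM}, \cite{La}). We prove a result of this kind in every dimension.

Let $W_x$ be the minimal qlc stratum through $x$, and suppose that $n=\dim W_x>0$. A divisor $E$ over $W_x$ with center $x$ has a log discrepancy $A(E)>0$ (see Definition \ref{def:inv}). We put
$$
\mu(x)=\min\Bigl\{1,\ \inf_E A(E)\Bigr\},\qquad
\theta(x)=\frac1{n^n}\inf_E A(E)^n\vol(E).
$$
At a klt point of a pair, $\mu(x)$ is the truncated minimal log discrepancy and $n^n\theta(x)$ is the local volume of C.~Li \cite{Li}. There one has $0<\theta(x)\le\mu(x)\le1$ (see \cite{LLX}).

\begin{thm}[Effective freeness]\label{thm:free}
Let $[X,\omega]$ be a projective qlc pair and let $M$ be a Cartier divisor such that $N=M-\omega$ is ample. Let $x\in X$ be a closed point with $n=\dim W_x>0$. Let $a_1,\dots,a_n$ be positive numbers with $\sum_i1/a_i\le1$. Assume the following.
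\begin{itemize}
\item[$(1)$] $N^k\cdot Z\ge\mu(x)\,a_1\cdots a_k$ for every subvariety $x\in Z\subset W_x$ of dimension $k$ with $0<k<n$.
\item[$(2)$] $N^n\cdot W_x>\theta(x)\,a_1\cdots a_n$.
\end{itemize}
Then $\cO_X(M)$ is generated by global sections at $x$.
\end{thm}

If $W_x$ is a point, the conclusion holds with no numerical assumption, by Theorem \ref{thm:qlog}. For $a_1=\dots=a_n=n$, condition (2) says that $N^n\cdot W_x$ exceeds the local volume.

\begin{cor}[Fujita type freeness]\label{cor:fujita}
Let $[X,\omega]$ be a projective qlc pair, $M$ a Cartier divisor, and $L$ an ample Cartier divisor such that $M-\omega-tL$ is nef. Let $n=\dim W_x>0$. Then $\cO_X(M)$ is generated at $x$ in each of the following cases.
\begin{itemize}
\item[$(1)$] $t>n-1+\theta(x)$.
\item[$(2)$] $t>n\,\mu(x)^{1/n}$.
\item[$(3)$] $t>n\,\theta(x)^{1/n}$ and $\mu(x)^n\le\theta(x)^{n-1}$.
\end{itemize}
\end{cor}

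Thus Fujita's bound $t>\dim X$ holds for all qlc pairs. The bound (1) is sharp for every value of $\theta(x)$ in $(0,1]$ (Example \ref{ex1}), and the bound (2) tends to zero with the minimal log discrepancy. A singular klt point has $\theta(x)<1$ by \cite{LX}. Hence, on a Gorenstein log canonical projective $n$-fold, every base point of $|K_X+nL|$ is a smooth point.

The factor $\mu$ also appears for any number of points.

\begin{thm}[Effective point separation]\label{thm:sep}
Let $[X,\omega]$, $M$ and $N$ be as in Theorem \ref{thm:free}, and let $S\subset X$ be a finite set. For $x\in S$, let $a_i(x)$, $1\le i\le\dim W_x$, be positive numbers with $\sum_i1/a_i(x)\le1$. Assume that
$$
N^k\cdot Z\ \ge\sum_{x\in S\cap Z,\ W_x=W}\mu(x)\,a_1(x)\cdots a_k(x)
$$
for every qlc stratum $W$ and every subvariety $Z\subset W$ of dimension $k>0$, with strict inequality for $Z=W$. Then $H^0(X,\cO_X(M))\to H^0(S,\cO_S(M))$ is surjective.
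\end{thm}

\begin{rem}
If $\sum_kk/c(k)\le1$, then $a_k=\min_{j\ge k}c(j)$ satisfies $\sum_k1/a_k\le1$ and $a_1\cdots a_k\le c(k)^k$. So \cite[Theorem 1.1]{L1} is a special case of Theorem \ref{thm:sep}. Using $2^{-1/j}c(j)$ in place of $c(j)$, we also recover \cite[Theorem 1.3]{L1}.
\end{rem}

Components of the boundary lower the bound even when the minimal log discrepancy exceeds one.

\begin{thm}\label{thm:bdry}
Let $(X,\Delta)$ be a projective pair of dimension $n$ that is klt at $x$. Let $B=\sum b_iB_i$, where $b_i>0$ and the $B_i$ are effective Cartier divisors through $x$, and suppose that $(X,\Delta+B)$ is lc at $x$. Let $M$ be a Cartier divisor such that $N=M-(K_X+\Delta+B)$ is ample. Assume that $N^{\dim Z}\cdot Z\ge t^{\dim Z}$ for all subvarieties $Z\ni x$, where $t>0$ and $t>n-\sum b_i$. Then $\cO_X(M)$ is generated at $x$.
\end{thm}

For a log smooth pair $(X,B)$, the number $n-\sum b_i$ is the minimal log discrepancy at $x$, and the bound is sharp (Example \ref{ex1}).

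\begin{rem}
One would like to replace $\mu(x)$ by $\theta(x)$ in Theorem \ref{thm:free} (1). Example \ref{ex2} shows that this is false in general. We do not know whether it holds at isolated singularities. The same example shows that the factor $\mu(x)$ is optimal for curves. We do not claim that it is optimal for each $k\ge2$ separately.
\end{rem}

The proofs use several known ideas. Moving $x$ to a general point of a center goes back to \cite{AS}, and tracking a local discrepancy during the induction goes back to Helmke \cite{He}. We work with the basis type divisors of \cite{FO}, with bases adapted to two filtrations as in \cite{AZ}, and with the subadditivity argument of \cite{XZ}. From \cite{O} we take the minimization of an exponential sum, the Brunn--Minkowski estimate along the center of a minimizer, and the use of flag varieties for semicontinuity.

The singularity enters in two new steps. For $\mu(x)$, we extract a divisor computing it and let this divisor move with the point on a cyclic cover. For $\theta(x)$, we integrate along a family of exponential sums which runs from the degree of the variety to the local volume.

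Section \ref{sec2} reduces the problem to ordinary pairs and collects lemmas on valuations. Section \ref{sec3} explains how centers are cut down. Theorem \ref{thm:free} is proved in Section \ref{sec4}, and the other results in Section \ref{sec5}.

The ground field is $\mathbb C$, and subvarieties are closed and irreducible. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\mathbb R$-divisor with $K_X+\Delta$ $\mathbb R$-Cartier. For quasi-log schemes we follow \cite[Chapter 6]{F3}.

\section{Quasi-log structures and valuations}\label{sec2}

For a qlc stratum $W$, let $\Nqklt(W)$ be the union of the qlc strata properly contained in $W$.

\begin{thm}[{\cite{A1}, \cite[Chapter 6]{F3}}]\label{thm:qlog}
On a qlc pair, an intersection of strata is a union of strata, a union of strata is a qlc pair and is seminormal, and a stratum $W$ is normal outside $\Nqklt(W)$.

Let $[X,\omega]$ be a projective quasi-log scheme, for example $[X,K_X+\Delta]$ for a projective pair. Let $X'$ be the union of the non-qlc locus and some qlc strata. If $M$ is Cartier and $M-\omega$ is ample, then $H^0(X,\cO_X(M))\to H^0(X',\cO_{X'}(M))$ is surjective.
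\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FL1}, \cite[Theorem 1.7]{F4}}]\label{thm:str}
Let $W$ be a stratum of a projective qlc pair $[X,\omega]$, with normalization $\nu\colon W^\nu\to W$. There is a projective resolution $p\colon W'\to W^\nu$ such that
$$K_{W'}+B+P\sim_{\mathbb R}p^*\nu^*\omega,$$
where $P$ is nef, $B$ is a subboundary with simple normal crossing support, $B^{<0}$ is $p$-exceptional, and $p(B^{=1})=\nu^{-1}\Nqklt(W)$.
\end{thm}

\begin{defn}\label{def:inv}
We fix such data for every stratum. The log discrepancy $A(E)$ in the definition of $\mu(x)$ and $\theta(x)$ is that of $(W',B)$ for $W=W_x$. Our results hold for any choice of the data. At a klt point of an lc pair we take $P=0$ and get the usual log discrepancy. As usual, $\vol(E)=\lim_j n!\,j^{-n}\dim\cO_{W,x}/\mathfrak a_j$, where $\mathfrak a_j=\{f\mid\ord_Ef\ge j\}$.
\end{defn}

By a \emph{valuation} we mean a quasi-monomial valuation of the function field, possibly trivial (see \cite{JM}). Its center is regarded as a subvariety. We say that a valuation passes \emph{through} $z$ if its center contains $z$.

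\begin{defn}
Let $(X,\Delta)$ be a projective pair that is klt along a nonempty finite set $T$. An effective $\mathbb R$-Cartier divisor $D$ is \emph{admissible} if $(X,\Delta+D)$ is lc at some point of $T$, and every point of $T$ is the center of a valuation $v$ with $A(v)\le v(D)$. For an ample divisor $L$, let $c(L;T)$ be the infimum of the numbers $c$ for which there is an admissible $D\sim_{\mathbb R}cL$.
\end{defn}

\begin{lem}\label{lem:red}
Let $[X,\omega]$, $M$ and $N$ be as in Theorem \ref{thm:free}. Let $W$ be a stratum of positive dimension, $T\subset W\setminus\Nqklt(W)$ a nonempty finite set, and $0<\varepsilon<1/2$. There are a pair $(W^\nu,\Delta)$, a very ample divisor $L$ on $W^\nu$, and $\ell>0$ with the following properties.
\begin{itemize}
\item[$(1)$] $(W^\nu,\Delta)$ is klt along $T$, and its invariants $\mu$ and $\theta$ there are at most those of $[X,\omega]$.
\item[$(2)$] $L-\ell(1-2\varepsilon)\nu^*N$ is ample.
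\item[$(3)$] If $c(L;T)<1/\ell$, then some global section of $\cO_X(M)$ is nonzero at exactly one point of $T$ and vanishes on every stratum not containing $W$.
\end{itemize}
\end{lem}

\begin{proof}
The divisor $P+\varepsilon p^*\nu^*N$ is nef and big. By Kodaira's lemma it is $\mathbb R$-linearly equivalent to some $G\ge0$ such that $(W',B+G)$ is sub klt outside $B^{=1}$. Put $\Delta=p_*(B+G)$. Then $K_{W^\nu}+\Delta\sim_{\mathbb R}\nu^*(\omega+\varepsilon N)$, its pull-back is $K_{W'}+B+G$, and its non-klt locus is $\nu^{-1}\Nqklt(W)$. This gives (1). Choose $L/\ell$ so close to $(1-3\varepsilon/2)\nu^*N$ that (2) holds and $(1-\varepsilon)\nu^*N-L/\ell$ is ample.

Let $D\sim_{\mathbb R}cL$ be admissible with $c<1/\ell$, and let $(W^\nu,\Delta+D)$ be lc at $x\in T$. Then $\{x\}$ is an lc center and $\nu^*M-(K_{W^\nu}+\Delta+D)$ is ample. Take the union of the non-lc locus, the point $x$, and all lc centers not containing $x$. It contains $T$ and $\nu^{-1}\Nqklt(W)$, and has $x$ as an isolated reduced point. By Theorem \ref{thm:qlog}, some section $\sigma$ of $\nu^*M$ is nonzero at $x$ and vanishes on the rest of this union.

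Let $X'$ be the union of the strata not containing $W$. Then $W\cap X'\subset\Nqklt(W)$. Since $W\cup X'$ is seminormal, $\sigma$ and the zero section on $X'$ define a section on $W\cup X'$. It extends to $X$ by Theorem \ref{thm:qlog}.
\end{proof}

A \emph{filtration} of a finite-dimensional space $V\neq0$ is a function $\varphi\colon V\setminus\{0\}\to\mathbb R$ such that every $\{\varphi\ge\lambda\}\cup\{0\}$ is a subspace. A basis is \emph{adapted} if each of these subspaces is spanned by a part of it. Let $\av_V(\varphi)$ be the average of $\varphi$ over an adapted basis. This is the largest average over all bases. Any two filtrations have a common adapted basis. Hence
\begin{equation}\label{eq:super}
\varphi''\ge\varphi+\varphi'\quad\Longrightarrow\quad\av_V(\varphi'')\ge\av_V(\varphi)+\av_V(\varphi').
\end{equation}

\begin{lem}\label{lem:fin}
Let $(X,\Delta)$ be klt at $z$, and let $V_1,\dots,V_p\subset\cO_{X,z}$ be finite-dimensional. To each choice $f=(f_\alpha)$ of bases of the $V_j$ one can attach a finite union $C(f)$ of polyhedral cones, with the following properties.
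\begin{itemize}
\item[$(1)$] $C(f)$ consists of vectors $(A(v),(v(f_\alpha))_\alpha)$ with $v$ through $z$, and the first coordinate is proper on it.
\item[$(2)$] For each $v$ through $z$, some $(A',(v(f_\alpha))_\alpha)$ with $A'\le A(v)$ lies in $C(f)$.
\item[$(3)$] Only finitely many sets $C(f)$ occur.
\end{itemize}
\end{lem}

\begin{proof}
Take the monomial valuations through $z$ on a log resolution of $\Delta+\sum\dv f_\alpha$. Then (1) holds because the pair is klt, and (2) holds by retraction to these valuations \cite{JM}. For (3), resolve the universal divisor over the variety of bases. After a generically finite base change, and over a dense open set, this induces log resolutions with the same multiplicities, discrepancies and strata over $z$. We conclude by noetherian induction.
\end{proof}

The next lemma takes the place of inversion of adjunction. It is a variant of the subadditivity in \cite{XZ}.

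\begin{lem}\label{lem:sum}
Let $(X,\Delta)$ be klt at $z$, let $v,w$ be valuations through $z$, and let $V\subset\cO_{X,z}$ be finite-dimensional. There is a valuation $u$ through $z$ with $A(u)\le A(v)+A(w)$ and $u\ge v+w$ on $V$.
\end{lem}

\begin{proof}
We need a case of the summation formula (cf.~\cite{T}): if $(X,\Delta+(g_1,\dots,g_r)^c)$ is klt at $z$, then so is $(X,\Delta+\sum s_\alpha\dv g_\alpha)$ for some $s_\alpha\ge0$ with $\sum s_\alpha=c$.

To see this, take a log resolution on which $(g_1)$ and $(g_2,\dots,g_r)$ define divisors $F+F_1$ and $F+F_2$, with $F_1,F_2$ effective and disjoint. Let $\Delta'$ be the crepant transform of $\Delta$. Let $I_i$ be the set of $s\in[0,c]$ for which a component of $F_i$ meeting the fiber over $z$ has coefficient at least one in $\Delta'+cF+sF_1+(c-s)F_2$. These sets are closed, and they are disjoint by the connectedness lemma \cite[Theorem 5.48]{KM}. Since $0\notin I_1$ and $c\notin I_2$, some $s$ lies in neither. Then $(X,\Delta+s\dv g_1+(g_2,\dots,g_r)^{c-s})$ is klt at $z$, and we use induction on $r$.

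Now take a basis of $V$ adapted to $v$ and $w$. It suffices to achieve $u\ge v+w$ on this basis. Let $f_1,\dots,f_r$ be the members on which $v+w>0$. We may assume $r\geq1$. Choose rational numbers $0<b_\alpha\le v(f_\alpha)+w(f_\alpha)$, and put $\mathfrak a=(f_\alpha^{e/b_\alpha})_\alpha$ with $e$ sufficiently divisible. Let $c<\lct_z(\mathfrak a)$. Testing the klt pair found above with $v$ and $w$, and adding, we get $ec\le A(v)+A(w)$. So a multiple $u$ of a divisorial valuation computing $\lct_z(\mathfrak a)$ satisfies $u(f_\alpha)\ge b_\alpha$ and $A(u)\le A(v)+A(w)$. Let $b_\alpha$ tend to $v(f_\alpha)+w(f_\alpha)$ and use Lemma \ref{lem:fin}.
\end{proof}

For a tuple of valuations $\bv=(v_x)_{x\in T}$ we put
$$\bv(f)=\min_xv_x(f),\qquad A(\bv)=\max_xA(v_x).$$
We say that $\bv$ passes through $z=(z_x)_{x\in T}$ if each $v_x$ passes through $z_x$.

\begin{lem}\label{lem:spec}
For each $x$ in a finite set $T$, let $(Y_x,\Delta_x)$ be an affine klt pair, $Z_x\subset Y_x$ a subvariety, and $H_x$ a finite set of nonconstant regular functions. Let $V_1,\dots,V_p$ be finite-dimensional spaces, each embedded in every $\cO(Y_x)$. Then a very general $z\in\prod Z_x$ has the following property. For every $z'\in\prod Z_x$, every $\bv$ through $z$, and every $\varepsilon>0$, there is a tuple $\bv'$ of multiples of divisorial valuations through $z'$ such that
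\begin{gather*}
A(v'_x)\le A(v_x)+\varepsilon,\qquad \av_{V_j}(\bv')\ge\av_{V_j}(\bv)-\varepsilon,\\
v'_x(h-h(z'_x))\ge v_x(h-h(z_x))-\varepsilon\qquad(h\in H_x).
\end{gather*}
\end{lem}

\begin{proof}
Fix rational numbers $C_x>0$ and $b_{j\alpha},b_{xh}\ge0$. Given $z$ and complete flags $F_{j\bullet}$ of the $V_j$, consider the ideals
$$\mathfrak a_x=\sum_{j,\alpha}(F_{j\alpha})^{e/b_{j\alpha}}+\sum_{h\in H_x}(h-h(z_x))^{e/b_{xh}}.$$
Here $e$ is sufficiently divisible and terms with zero denominator are omitted. Some $v_x$ through $z_x$ satisfies
$$A(v_x)\le C_x,\qquad v_x\ge b_{j\alpha}\text{ on }F_{j\alpha},\qquad v_x(h-h(z_x))\ge b_{xh}$$
if and only if $e\lct_{z_x}(\mathfrak a_x)\le C_x$. If all terms are omitted, there is no condition.

This is a closed condition on $z$ and the flags, by lower semicontinuity of log canonical thresholds (see \cite{A2}). Flag varieties are projective. So the points $z$ for which some flags satisfy the condition for all $x$ form a closed subset of $\prod Z_x$. We get countably many closed subsets, and we choose $z$ outside those that are proper. Given $\bv$, take flags adapted to $\bv$ and rational numbers approximating its values. The corresponding closed set contains $z$, so it contains $z'$.
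\end{proof}

\section{Cutting down centers}\label{sec3}

In this section $(X,\Delta)$ is a projective pair of dimension $n\ge1$ that is klt along a nonempty finite set $T$, and $L$ is very ample. Choose $H\in|L|$ disjoint from $T$. Put $U=X\setminus H$, $R=\cO(U)$ and $R_d=H^0(X,\cO_X(dH))\subset R$. Let $\deg f$ be the least $d$ with $f\in R_d$. For a nonzero finite-dimensional $V\subset R$, let $\deg V$ be the least average degree of a basis.

A \emph{system} is a finite formal sum $\cD=\sum s_jV_j$ of such spaces with $s_j\ge0$. We put
$$\deg\cD=\sum s_j\deg V_j,\qquad\bv(\cD)=\sum s_j\av_{V_j}(\bv).$$
The system is \emph{lc} if $\bv(\cD)\le A(\bv)$ for every tuple $\bv$ through $(x)_{x\in T}$. A tuple giving equality is a \emph{place} of $\cD$.

\begin{prop}\label{prop:cut}
Let $\cD_0$ be an lc system with a place whose centers $Z_1(x)$ have dimensions $k_x>0$. Let $\xi_{x,i}>0$ for $x\in T$ and $1\le i\le n$. Assume that
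$$L^k\cdot Z>\sum_{x\in T\cap Z}(\xi_{x,1}\cdots\xi_{x,k})^{-1}$$
for every subvariety $Z$ of dimension $k$ with $0<k\le\max_xk_x$.

Then there are $\delta\ge0$ and rational functions $h_{x,1},\dots,h_{x,k_x}$ on $X$, restricting to coordinates at a general point of $Z_1(x)$, with the following properties. First, $c(L;T)\le\deg\cD_0+\delta$. Second, for very general $z\in\prod Z_1(x)$ and every $\bv$ through $z$,
\begin{equation}\label{eq:cut}
\bv(\cD_0)+\delta\min_{x,i}\frac{v_x(h^z_{x,i})}{\xi_{x,i}}\le\max_x\Bigl(A(v_x)-(1-\mu(x))\,v_x(h^z_{x,1})\Bigr),
\end{equation}
where $h^z_{x,i}=h_{x,i}-h_{x,i}(z_x)$.
\end{prop}

The proof needs three lemmas.

\begin{lem}\label{lem:div}
If an lc system $\cD$ has a place $\bw$ such that each $w_x$ has center $\{x\}$, then $c(L;T)\le\deg\cD$.
\end{lem}

\begin{proof}
Choose bases of the $V_j$ adapted to $\bw$ and to the degree. List all their members as $f_\alpha$, and put $\tau_\alpha=s_j/\dim V_j$ for the members of the $j$-th basis. Then $\sum\tau_\alpha\bw(f_\alpha)=A(\bw)$ and $\sum\tau_\alpha\deg f_\alpha=\deg\cD$.

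Let $Q_x$ be the cone of nonnegative vectors $(p,\tau')$ with $\sum\tau'_\alpha v(f_\alpha)\le pA(v)$ for all $v$ through $x$. It is defined by finitely many divisors $E$ on a log resolution. We claim that $(1,\tau)\in\sum_xQ_x$.

Otherwise there are $C$ and $b$ such that $\sum b_\alpha\tau_\alpha>C$, while $\sum b_\alpha\tau'_\alpha\le Cp$ on every $Q_x$. By Farkas' lemma, for each $x$ there are $c_E\ge0$ with $b_\alpha\le\sum c_E\ord_Ef_\alpha$ and $\sum c_EA(E)\le C$. Lemma \ref{lem:sum} gives $v_x$ through $x$ with $v_x(f_\alpha)\ge b_\alpha$ and $A(v_x)\le C$. Then $\bv(\cD)>A(\bv)$, a contradiction.

Write $(1,\tau)=\sum_x(p_x,\tau^x)$ with $(p_x,\tau^x)\in Q_x$. The inequalities $\sum_\alpha\tau^x_\alpha\bw(f_\alpha)\le p_xA(\bw)$ add up to an equality, so each is an equality. Choose $x$ with $p_x>0$ and $\sum_\alpha\tau^x_\alpha\deg f_\alpha\le p_x\deg\cD$, and put
$$D=p_x^{-1}\sum_\alpha\tau^x_\alpha\bigl(\dv f_\alpha+(\deg f_\alpha)H\bigr).$$
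Then $(X,\Delta+D)$ is lc at $x$, and $w_y(D)\ge A(\bw)\ge A(w_y)$ for all $y\in T$.
\end{proof}

\begin{lem}\label{lem:count}
At finitely many smooth points $y$ of a $k$-dimensional variety, choose coordinates with weights $\xi_{y,i}>0$. Let $\varphi$ be the minimum of the weighted orders. Put $\Lambda=\sum_y\prod_i\xi_{y,i}^{-1}$ and $\Xi=\max_y\sum_i\xi_{y,i}$. Every finite-dimensional space $V\ne0$ of rational functions regular at these points satisfies
$$\av_V(\varphi)\ge\frac k{k+1}\Bigl(\frac{k!\dim V}\Lambda\Bigr)^{1/k}-\Xi.$$
\end{lem}

\begin{proof}
There are at most $\Lambda(\lambda+\Xi)^k/k!$ monomials of weight at most $\lambda$, counting all the points. So the $\alpha$-th smallest value on an adapted basis is at least $(k!\alpha/\Lambda)^{1/k}-\Xi$. Now take the average.
\end{proof}

\begin{lem}\label{lem:cover}
Let $x\in T$, and let $Z\ni x$ be a subvariety of positive dimension. There are an affine klt pair $(Y,\Delta_Y)$, a dominant morphism $\pi\colon Y\to U$, a function $\zeta\in\cO(Y)$, a subvariety $Z'\subset Y$ dominating $Z$, and a point $y\in Z'$ over $x$, such that:
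\begin{itemize}
\item[$(1)$] $\zeta(y)=0$, $\zeta|_{Z'}\ne0$, and $\zeta^r\in\mathbb C(X)$ for some $r\ge1$;
\item[$(2)$] $\pi$ is \'etale where $\zeta\ne0$;
\item[$(3)$] $K_Y+\Delta_Y+(1-\mu(x))\dv\zeta=\pi^*(K_X+\Delta)$.
\end{itemize}
\end{lem}

\begin{proof}
We work near $x$. If $\mu(x)=1$, take a neighborhood of $x$ and any function vanishing at $x$ but not on $Z$.

Otherwise, let $E$ be a divisor with center $x$ and $A(E)=\mu(x)<1$. There is a projective birational morphism $X'\to X$, which is an isomorphism away from $x$, such that the fiber over $x$ is supported on $E$ and $E$ is $\mathbb Q$-Cartier. For $n=1$ this is the identity. For $n\ge2$, extract $E$ by \cite[Corollary 1.4.3]{BCHM} and pass to the relative ample model of $-E$. The crepant boundary on $X'$ is effective and contains $E$ with coefficient $1-\mu(x)$.

Choose a point of $E$ on the strict transform of $Z$, and let $Y$ be the index one cover of $E$ near this point. The cover is \'etale in codimension one and away from $E$. The pull-back of $E$ is $\dv\zeta$, where $\zeta^r$ is a local equation of $rE$. Take for $Z'$ a component of the inverse image of the strict transform of $Z$.
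\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
\emph{Step 1: a chain of systems.}
Suppose that we have an lc system $\cD_{j-1}$ and a place $\bw_j$ with centers $Z_j(x)$, not all of them points. Let $Z$ be one of these centers of largest dimension $k$, and put $T'=\{x\mid Z_j(x)=Z\}$. Choose $g\in R$ vanishing on $Z_j(x)$ for all $x\notin T'$, with $g|_Z\ne0$.

Successively for $d\le m$, lift a basis of $R_d|_Z$ modulo $R_{d-1}|_Z$ to $R_d$. Let $V_j$ be $g$ times the span of these lifts. Restriction to $Z$ is injective on $V_j$, and
$$\dim V_j=\frac{L^k\cdot Z}{k!}m^k+O(m^{k-1}),\qquad\deg V_j\le\frac k{k+1}m+O(1).$$
By Lemma \ref{lem:count} and the assumption, we can fix $m$ so large that $\dim V_j>\#T$ and
\begin{equation}\label{eq:eff}
\av_{V_j}(\varphi)\ge\deg V_j.
\end{equation}
Here $\varphi$ is the minimum of the weighted orders on $Z$, with weights $\xi_{x,1},\dots,\xi_{x,k}$, in arbitrary coordinates at arbitrary smooth points $z_x\in Z\cap U$, $x\in T'$.

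Let $s_j$ be the infimum of $(A(\bv)-\bv(\cD_{j-1}))/\av_{V_j}(\bv)$ over the tuples through $(x)_{x\in T}$ with positive denominator. Such tuples exist because some nonzero member of $V_j$ vanishes on $T$. For fixed bases, the numerator and denominator are nonnegative, homogeneous and piecewise linear on the product of the sets $C(f)$ of Lemma \ref{lem:fin}. Only finitely many such sets occur, so the infimum is attained by some $\bv$.

The system $\cD_j=\cD_{j-1}+s_jV_j$ is lc, and $\bv$ and $\bw_j$ are places of it. Apply Lemma \ref{lem:sum} to $v_x$ and $w_{j,x}$, on a space containing all the spaces of $\cD_j$ and generators of the ideal of $Z_j(x)\cap U$. By \eqref{eq:super} we obtain a place $\bw_{j+1}$ of $\cD_j$, with centers $Z_{j+1}(x)\subset Z_j(x)$. Some nonzero $f\in V_j$ has $\bv(f)>0$. It vanishes on $Z_{j+1}(x)$ but not on $Z$, so the inclusion is strict for $x\in T'$.

After finitely many steps, say $p$, all the centers $Z_{p+1}(x)$ are points. Put $\delta_j=\sum_{i>j}s_i\deg V_i$ and $\delta=\delta_0$. Lemma \ref{lem:div} gives $c(L;T)\le\deg\cD_0+\delta$.

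\emph{Step 2: coordinates.}
For each $x$, apply Lemma \ref{lem:cover} to the last center $Z_j(x)$ of positive dimension, and put $h_{x,1}=\zeta^r$. This function is generically regular and nonconstant on every $Z_j(x)$ of positive dimension. Let the other $h_{x,i}$ be general members of $R_1$. Then the first $\dim Z_j(x)$ functions are coordinates at a general point of $Z_j(x)$.

Put $T_l=\{x\mid\dim Z_l(x)>0\}$. For general $z\in\prod Z_l(x)$ and $\bv$ through $z$, let $\beta_l(\bv)$ be the minimum in \eqref{eq:cut} taken over $x\in T_l$ only. Let $A_l(\bv)$ be the right hand side of \eqref{eq:cut}, with the correction term omitted for $x\notin T_l$. Consider the statement
\begin{equation}\tag{$P_{j,l}$}
\bv(\cD_j)+\delta_j\beta_l(\bv)\le A_l(\bv)
\end{equation}
for very general $z\in\prod Z_l(x)$ and all $\bv$ through $z$. Since $\delta_p=0$, the statement $(P_{p,p+1})$ says that $\cD_p$ is lc. The statement $(P_{0,1})$ is \eqref{eq:cut}. So the next two steps finish the proof.

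\emph{Step 3: $(P_{j,j+1})$ implies $(P_{j,j})$.}
Fix $z'\in\prod Z_{j+1}(x)$ at which $(P_{j,j+1})$ holds. We apply Lemma \ref{lem:spec} to the spaces of $\cD_j$, with the following choices.

For $x\in T_j\setminus T_{j+1}$, use $(Y,\Delta_Y)$, $Z'$ and the function $\zeta$ from Step 2, with $y$ as the special point. For the other $x$, use a small affine neighborhood of $z'_x$ in $X$ and its intersection with $Z_j(x)$. If $x\in T_{j+1}$, use also the functions $h_{x,i}$.

Let $z\in\prod Z_j(x)$ be very general and let $\bv$ pass through $z$. For $x\in T_j\setminus T_{j+1}$, lift $z_x$ to $\tilde z\in Z'$. Since $\pi$ is \'etale at $\tilde z$, the valuation $v_x$ extends to a valuation through $\tilde z$. The extension has log discrepancy $A(v_x)$ for $(Y,\Delta_Y)$, and its value on $\zeta-\zeta(\tilde z)$ is $v_x(h^z_{x,1})$.

Let $\bv'$ be the tuple given by Lemma \ref{lem:spec}. For these $x$, the restriction of $v'_x$ to $\mathbb C(X)$ passes through $x$. By Lemma \ref{lem:cover} (3) and \cite[Proposition 5.20]{KM}, its log discrepancy is
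$$A_{Y,\Delta_Y}(v'_x)-(1-\mu(x))v'_x(\zeta)\le A(v_x)-(1-\mu(x))v_x(h^z_{x,1})+2\varepsilon.$$
We thus have a tuple $\bv'$ on $X$ through $z'$ with $A_{j+1}(\bv')\le A_j(\bv)+2\varepsilon$ and
$$\bv'(\cD_j)+\delta_j\beta_{j+1}(\bv')\ge\bv(\cD_j)+\delta_j\beta_j(\bv)-O(\varepsilon).$$
Letting $\varepsilon\to0$ gives $(P_{j,j})$.

\emph{Step 4: $(P_{j,j})$ implies $(P_{j-1,j})$.}
Let $z\in\prod Z_j(x)$ be very general, let $\bv$ pass through $z$, and put $\beta=\beta_j(\bv)$. Let $Z$, $T'$ and $g$ be as in Step 1. Let $\varphi$ be as in \eqref{eq:eff} for the points $z_x$ and the coordinates $h^z_{x,i}$, and let $(f_\alpha)$ be a basis of $V_j$ adapted to $\varphi$.

The tuple $\bw_j$ also passes through $z$. For $K\gg0$, Lemma \ref{lem:sum} gives $\bu$ through $z$ with $A(u_x)\le A(v_x)+KA(w_{j,x})$. We require $u_x\ge v_x+Kw_{j,x}$ on the spaces of $\cD_j$, on generators of the ideal $I_Z$ of $Z\cap U$, and, if $x\in T_j$, on the $h^z_{x,i}$.

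For $x\in T'$, the function $f_\alpha$ lies, at $z_x$, in the ideal generated by $I_Z$ and the monomials in the $h^z_{x,i}$ of weight at least $\varphi(f_\alpha)$. Since $w_{j,x}$ is positive on $I_Z$ and $K\gg0$, we get $u_x(f_\alpha)\ge\beta\varphi(f_\alpha)$. For $x\notin T'$ the same inequality holds because $w_{j,x}(g)>0$. By \eqref{eq:eff}, $\av_{V_j}(\bu)\ge\beta\deg V_j$. Using \eqref{eq:super} and $\bw_j(\cD_{j-1})=A(\bw_j)$, we obtain
\begin{align*}
\bv(\cD_{j-1})+KA(\bw_j)+\delta_{j-1}\beta&\le\bu(\cD_j)+\delta_j\beta_j(\bu)\\
&\le A_j(\bu)\le A_j(\bv)+KA(\bw_j).
\end{align*}
This is $(P_{j-1,j})$.
\end{proof}

\section{Proof of Theorem \ref{thm:free}}\label{sec4}

We keep the notation of Section \ref{sec3}, with $T=\{x\}$. We write $\mu=\mu(x)$ and $\theta=\theta(x)$.

\begin{prop}\label{prop:main}
Let $a_1,\dots,a_n>0$. Assume that $L^k\cdot Z>\mu\,a_1\cdots a_k$ for every subvariety $Z\ni x$ of dimension $k$ with $0<k<n$, and that $L^n>\theta\,a_1\cdots a_n$. Then $c(L;x)<\sum_i1/a_i$.
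\end{prop}

Let $m$ be a large integer, let $\eta>0$, and put $q=e^{-\eta/m}$. For $v$ through $x$ we define
$$\Phi(\eta,v)=\min\sum_\alpha q^{\deg f_\alpha}e^{-v(f_\alpha)},\qquad F(\eta,v)=mA(v)+\log\Phi(\eta,v).$$
The minimum is over the bases of $R_{m^2}$ adapted to the degree. The sum equals $(1-q)\sum_{d\ge0}q^d\sum_{\deg f_\alpha\le d}e^{-v(f_\alpha)}$, so the minimum is attained by every such basis that is also adapted to $v$. These bases contain a constant, so $\Phi\ge1$ and $F\ge mA(v)$. By Lemma \ref{lem:fin}, $F(\eta,\cdot)$ attains its minimum, which we call $G(\eta)$.

Let $w$ be a minimizer, and let $(f_\alpha)$ be adapted to $w$ and to the degree. Put
$$p_\alpha=\frac{q^{\deg f_\alpha}e^{-w(f_\alpha)}}{\Phi(\eta,w)},\qquad d(\eta,w)=\frac1m\sum_\alpha p_\alpha\deg f_\alpha=-\frac{\partial F}{\partial\eta}(\eta,w).$$
Let $V_{\lambda,d}$ be the span of the $f_\alpha$ with $w(f_\alpha)=\lambda$ and $\deg f_\alpha\le d$. It does not depend on $d$ for $d\ge m^2$. So, after collecting equal terms, we have a system
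$$\cD_0=\sum_\lambda\sum_{d\ge0}\frac{(1-q)q^de^{-\lambda}\dim V_{\lambda,d}}{m\,\Phi(\eta,w)}\,V_{\lambda,d}.$$

\begin{lem}\label{lem:gibbs}
The system $\cD_0$ is lc, $w$ is a place of it, and $\deg\cD_0=d(\eta,w)$.
\end{lem}

\begin{proof}
The last assertion follows from the definitions. Let $v$ pass through $x$. In each $V_{\lambda,m^2}$, choose the basis again so that it is adapted to $v$ and to the degree. This does not change the $p_\alpha$, and now $v(\cD_0)=m^{-1}\sum p_\alpha v(f_\alpha)$. Lemma \ref{lem:sum}, applied to $w$ and $\varepsilon v$, and the minimality of $w$ give
$$G(\eta)\le mA(w)+\varepsilon mA(v)+\log\sum_\alpha q^{\deg f_\alpha}e^{-w(f_\alpha)-\varepsilon v(f_\alpha)}$$
for $\varepsilon\ge0$, with equality at $0$. Differentiating at $0$ gives $v(\cD_0)\le A(v)$. For $v=w$ the inequality also holds for small negative $\varepsilon$, so $w(\cD_0)=A(w)$.
\end{proof}

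\begin{lem}\label{lem:gain}
Let $\eta_1>0$. There is a constant $C$ with the following property. If $m\gg0$, $\eta\ge\eta_1$, and a minimizer $w$ has center of dimension $k<n$, then
$$c(L;x)\le d(\eta,w)+\sum_{i=1}^k\Bigl(\frac1{a_i}-\frac1\eta\Bigr)+\frac Cm.$$
\end{lem}

\begin{proof}
For $k=0$ this follows from Lemmas \ref{lem:div} and \ref{lem:gibbs}. Let $k>0$, and let $Z$ be the center of $w$. Put
$$\xi_1=\frac1{\mu a_1},\qquad\xi_i=\frac1{a_i}\ \ (i\ge2),\qquad\Lambda=\mu a_1\cdots a_k,\qquad\Xi=\sum_{i\le k}\xi_i.$$
Apply Proposition \ref{prop:cut} to $\cD_0$ and $w$. We have to bound the resulting $\delta$.

\emph{Step 1: a test valuation.}
Take a log resolution on which $w$ is monomial, with center a stratum $\Sigma$. Choose a very general point of $\Sigma$, lying over a point $z\in Z$ at which \eqref{eq:cut} holds. The map $\Sigma\to Z$ is smooth there. So we have local coordinates consisting of equations of the divisors that cut out $\Sigma$, the functions $h^z_1,\dots,h^z_k$, and possibly some others.

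Let $v$ be the monomial valuation with $K$ times the weights of $w$ on the first group, weights $\xi_i$ on the second, and weight zero on the third. Then $A(v)=KA(w)+\Xi$, and \eqref{eq:cut} becomes
\begin{equation}\label{eq:test}
\delta\le\sum_{i\le k}\frac1{a_i}-\bigl(v(\cD_0)-KA(w)\bigr).
\end{equation}

Order the monomials by $w$-weight, then by $\xi$-weight, then lexicographically. The leading exponent of a function is the least exponent in its Taylor series. For $K\gg0$, the value of $v$ on any nonzero $f\in R_{m^2}$ is the weight of its leading exponent. The leading exponents of $V_{\lambda,d}$ are exactly those of $R_{\min(d,m^2)}$ of $w$-weight $\lambda$.

Divide the exponents into classes $\kappa$ by fixing their entries in the first and third groups. Let $\lambda_\kappa$ be the $w$-weight of the class. Let $\Gamma_\kappa(d)\subset\mathbb Z^k_{\ge0}$ be the set of leading exponents of $R_{\min(d,m^2)}$ in this class, and put
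$$\rho_\kappa(d)=\bigl(k!\,\#\Gamma_\kappa(d)/\Lambda\bigr)^{1/k}.$$
The numbers $(1-q)q^de^{-\lambda_\kappa}\#\Gamma_\kappa(d)/\Phi(\eta,w)$ define a probability measure $\mathbb P$ on the pairs $(\kappa,d)$. Write $\mathbb E$ for its mean. Use bases of the $V_{\lambda,d}$ with distinct leading exponents, and apply Lemma \ref{lem:count} to the span of the monomials of each $\Gamma_\kappa(d)$. Since $w(\cD_0)=A(w)$, we get
\begin{equation}\label{eq:gain}
v(\cD_0)-KA(w)\ge\frac1m\Bigl(\frac k{k+1}\mathbb E[\rho]-\Xi\Bigr).
\end{equation}

\emph{Step 2: uniform growth.}
We claim that there is an integer $s>0$, depending only on $\mu$ and the $a_i$, such that
\begin{equation}\label{eq:growth}
\rho_\kappa(d+s)\ge\rho_\kappa(d)+s\quad\text{if }\rho_\kappa(d)>0\text{ and }d+s\le m^2.
\end{equation}
Let $B(s)\subset\mathbb Z_{\ge0}^k$ be the set of leading exponents of $R_s|_Z$ at $z$. A function that is nonzero on $Z$ restricts on $\Sigma$ to a power series in the $h_i^z$ alone. Hence $\Gamma_\kappa(d+s)\supset\Gamma_\kappa(d)+B(s)$.

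Since $L$ is very ample, $R_{s_0}$ generates the $s_0$-jets of $Z$ at $z$. So $\{0,1\}^k\subset B(s_0)$ for $s_0=\lceil\Xi/\min_{i\le k}\xi_i\rceil$. The degree of $Z$ is at least $b=\lfloor\Lambda\rfloor+1$. Projecting $Z$ birationally onto a hypersurface, we get $\#B(s)\ge b(s-b)^k/k!$ for $s\ge b$.

For nonempty finite sets $\Gamma,B\subset\mathbb Z^k$, the Brunn--Minkowski inequality for $\Gamma+[0,1]^k$ and $B+[0,1]^k$ gives
$$\bigl(\#(\Gamma+B+\{0,1\}^k)\bigr)^{1/k}\ge(\#\Gamma)^{1/k}+(\#B)^{1/k}.$$
Therefore $\rho_\kappa(d+s)\ge\rho_\kappa(d)+(b/\Lambda)^{1/k}(s-s_0-b)$. Since $b>\Lambda$, this proves \eqref{eq:growth}.

\emph{Step 3: the mean.}
By \eqref{eq:growth}, for $d\le m^2-s$ we have
$$\rho_\kappa(d+s)^{k+1}-\rho_\kappa(d)^{k+1}\ge(k+1)s\,\rho_\kappa(d)^k.$$
The left hand side is nonnegative for all $d$. Multiplying by $q^de^{-\lambda_\kappa}$ and summing gives
$$(q^{-s}-1)\,\mathbb E[\rho]\ge(k+1)s\,\mathbb P(d\le m^2-s).$$
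Since $\Phi\ge1$, we have $\mathbb P(d>m^2-s)\le q^{m^2-s}\dim R_{m^2}\le1/m$ for $m\gg0$, uniformly in $\eta\ge\eta_1$. Moreover $1/(e^y-1)\ge1/y-1/2$ for $y>0$. So the right hand side of \eqref{eq:gain} is at least $k/\eta-C/m$, where $C$ depends only on $\eta_1$, $\mu$ and the $a_i$. The lemma follows from \eqref{eq:test} and $c(L;x)\le\deg\cD_0+\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $\gamma=\sum1/a_i$ and suppose that $c(L;x)\ge\gamma$. Choose a divisor $E$ with center $x$, and $\eta_1>0$, such that
\begin{equation}\label{eq:choice}
\theta'e^{\eta_1\gamma}a_1\cdots a_n<L^n,\qquad\text{where }\theta'=n^{-n}A(E)^n\vol(E).
\end{equation}
For $v=\varepsilon\ord_E$ with $\varepsilon=n/(mA(E))$, we have
$$\Phi(\eta_1,v)\le\sum_{j\ge0}e^{-\varepsilon j}\dim(\mathfrak a_j/\mathfrak a_{j+1})=(1+o(1))\vol(E)\,\varepsilon^{-n}$$
as $m\to\infty$. Hence
\begin{equation}\label{eq:upper}
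G(\eta_1)\le n+\log\theta'+n\log m+o(1).
\end{equation}

The function $G$ is Lipschitz. Wherever it is differentiable, $G'(\eta)=-d(\eta,w)$ for any minimizer $w$. Let $\eta_0\in[\eta_1,\infty]$ be the least $\eta\ge\eta_1$ for which the trivial valuation is a minimizer. For almost every $\eta\in[\eta_1,\eta_0)$, Lemma \ref{lem:gain} gives some $k<n$ with
\begin{equation}\label{eq:ode}
-G'(\eta)\ge\frac k\eta+\sum_{i>k}\frac1{a_i}-\frac Cm.
\end{equation}
The right hand side is at least $1/(2a_n)$ for $m\gg0$. Since $G\ge0$, \eqref{eq:upper} shows that $\eta_0=O(\log m)$. Asymptotic Riemann--Roch then gives
$$G(\eta_0)=\log\Phi(\eta_0,0)=\log L^n+n\log(m/\eta_0)+o(1).$$
The right hand side of \eqref{eq:ode} is also at least $\sum_i\min\{1/a_i,1/\eta\}-C/m$, and
$$\int_0^{\eta_0}\min\Bigl\{\frac1a,\frac1\eta\Bigr\}d\eta\ge1+\log\frac{\eta_0}a$$
for every $a>0$. Integrating from $\eta_1$ to $\eta_0$, we obtain
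$$G(\eta_1)\ge n+\log\frac{L^n}{a_1\cdots a_n}+n\log m-\eta_1\gamma-o(1).$$
This contradicts \eqref{eq:choice} and \eqref{eq:upper} for $m\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Increase $a_n$ slightly, and then decrease $a_1,\dots,a_{n-1}$ by a much smaller amount. We then have $\sum1/a_i<1$. Moreover, for some $\varepsilon>0$ independent of $Z$, conditions (1) and (2) hold with strict inequality for $(1-2\varepsilon)N$.

Apply Lemma \ref{lem:red} to $W_x$ and $T=\{x\}$. The resulting pair and the divisor $L$ satisfy the assumptions of Proposition \ref{prop:main} for the numbers $\ell a_i$. So $c(L;x)<1/\ell$, and Lemma \ref{lem:red} (3) gives the section.
\end{proof}

\begin{exmp}\label{ex1}
Let $H_1,\dots,H_n\subset\mathbb P^n$ be independent hyperplanes through $x$. Let $B=\sum b_iH_i$ with $0\le b_i<1$, and let $M=-H_1$. Then $\cO(M)$ has no nonzero sections, and $M-(K_{\mathbb P^n}+B)$ has degree $t=n-\sum b_i$. So Theorem \ref{thm:bdry} is sharp.

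Now let $n\ge2$ and $B=(1-\theta)H_1$ with $0<\theta\le1$. Then $\mu(x)=1$, $\theta(x)=\theta$ and $t=n-1+\theta$. For $(a_i)=(t,\dots,t,t/\theta)$ we have $\sum1/a_i=1$, condition (1) of Theorem \ref{thm:free} holds, and (2) becomes an equality. So Theorem \ref{thm:free} (2) and Corollary \ref{cor:fujita} (1) are sharp.
\end{exmp}

\begin{exmp}\label{ex2}
Let $X=\mathbb P^1\times\mathbb P^{n-1}$ with $n\ge2$. Let $F$ be the fiber of $X\to\mathbb P^1$ through $x$, and let $H_1,\dots,H_{n-1}\ni x$ be pull-backs of independent hyperplanes. Put
$$\Delta=(1-b)F+(1-\varepsilon)\sum H_i,\qquad0<b\le1.$$
As $\varepsilon\to0$, we have $\mu(x)\to b$ and $\theta(x)\to0$. A divisor $M$ of bidegree $(-1,d)$ has no nonzero sections. The divisor $N=M-(K_X+\Delta)$ has bidegree $(b,d')$ with $d'\ge d$, so $N^k\cdot Z\ge bd^{k-1}$ for every $Z$ of dimension $k>0$.

Let $0<b'<b$ and $(a_i)=(b/b',d,\dots,d)$, with $d\gg0$ and $\varepsilon\ll1$. Then all the assumptions of Theorem \ref{thm:free} hold with $b'$ in place of $\mu(x)$. Hence $\mu(x)$ cannot be replaced by $\theta(x)$, or by $c\,\mu(x)$ for a constant $c<1$.
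\end{exmp}

\section{Proofs of Theorems \ref{thm:sep} and \ref{thm:bdry}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
The assumptions pass to subsets of $S$. By induction, it suffices to find a section that is nonzero at exactly one point of $S$. Let $W$ be maximal among the strata $W_x$, $x\in S$, and put $T=\{x\in S\mid W_x=W\}$. Every other point of $S$ lies on a stratum not containing $W$. If $W$ is a point, Theorem \ref{thm:qlog} gives the section.

Suppose that $n=\dim W>0$. Perturb the $a_i(x)$ as in the proof of Theorem \ref{thm:free}, and apply Lemma \ref{lem:red}. From now on $\mu(x)$ refers to the resulting pair. This can only weaken the assumed inequalities. Apply Proposition \ref{prop:cut} to $\cD_0=0$ and the trivial place, with
$$\xi_{x,1}=\frac1{\ell\mu(x)a_1(x)},\qquad\xi_{x,i}=\frac1{\ell a_i(x)}\quad(i\ge2).$$
In \eqref{eq:cut}, let $v_x$ be the monomial valuation at $z_x$ with weights $\xi_{x,i}$ in the coordinates $h^z_{x,i}$. We get
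$$c(L;T)\le\delta\le\max_{x\in T}\sum_i\frac1{\ell a_i(x)}<\frac1\ell.$$
Lemma \ref{lem:red} (3) gives the section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Replace $B$ by $(1-\varepsilon)B$ and decrease $t$ slightly. We may then assume that $(X,\Delta+B)$ is klt at $x$. We can also choose a very ample $L$ and $\ell>0$ such that $N-L/\ell$ is ample and $L^k\cdot Z>(\ell t)^k$ for all $Z\ni x$ of dimension $k>0$. By Theorem \ref{thm:qlog}, used as in Lemma \ref{lem:red}, it suffices to show that $c(L;x)<1/\ell$ for $(X,\Delta+B)$.

Run Step 1 of the proof of Proposition \ref{prop:cut} for this pair, with $\cD_0=0$ and $\xi_i=1/(\ell t)$. Let $h_1,\dots,h_n$ be general members of $R_1$, and let $g_i$ be an equation of $B_i$ near $x$. In the statements $(P_{j,l})$, replace the right hand side by
$$A^z(v)=A_{X,\Delta}(v)-\sum b_i\,v(g_i-g_i(z)).$$
For $z=x$ this is the log discrepancy of $(X,\Delta+B)$, so $(P_{p,p+1})$ holds. Step 3 now follows directly from Lemma \ref{lem:spec}, applied to $(X,\Delta)$ near $x$ and to the functions $g_i$ and $h_i$.

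In Step 4, apply Lemma \ref{lem:sum} to $(X,\Delta)$, and include the functions $g_i-g_i(z)$. For $z\in Z_j(x)$ we have $w_j(g_i-g_i(z))\ge w_j(g_i)$. Indeed, either $g_i$ vanishes on $Z_j(x)$ and $g_i(z)=0$, or $w_j(g_i)=0$. Hence $A^z(u)\le A^z(v)+KA_{X,\Delta+B}(w_j)$, which is what Step 4 requires.

So $(P_{0,1})$ holds. Taking $v=(\ell t)^{-1}\ord_z$ at a very general $z\in X$, we get
$$c(L;x)\le\delta\le\frac{n-\sum b_i}{\ell t}<\frac1\ell.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fujita}]
The divisor $N=M-\omega$ is ample, and $N^k\cdot Z\ge t^k$ for every subvariety $Z$ of dimension $k$. For (1), apply Theorem \ref{thm:free} with $(a_i)=(\tau,\dots,\tau,\tau/\theta(x))$, where $\tau=n-1+\theta(x)$. For (2), apply Theorem \ref{thm:sep} with $S=\{x\}$ and $a_i=n$, using $\mu(x)\le\mu(x)^{k/n}$. For (3), apply Theorem \ref{thm:free} with $a_i=n$, using $\mu(x)\le\theta(x)^{k/n}$ for $k<n$.
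\end{proof}

By \cite[Theorem 1.1]{F2}, a projective semi-log canonical pair $(X,\Delta)$ is a qlc pair with $\omega=K_X+\Delta$, whose qlc strata are its slc strata. This gives the following.

\begin{cor}
Theorems \ref{thm:free} and \ref{thm:sep} and Corollary \ref{cor:fujita} hold for projective semi-log canonical pairs.
\end{cor}

\begin{thebibliography}{BCHM}
\bibitem[AZ]{AZ} H.~Abban, Z.~Zhuang, K-stability of Fano varieties via admissible flags, Forum Math. Pi 10 (2022).
\bibitem[A1]{A1} F.~Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. 240 (2003).
\bibitem[A2]{A2} F.~Ambro, Variation of log canonical thresholds in linear systems, Int. Math. Res. Not. (2016).
\bibitem[AS]{AS} U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. 122 (1995).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
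\bibitem[F1]{F1} O.~Fujino, Effective base point free theorem for log canonical pairs, II, Michigan Math. J. 59 (2010).
\bibitem[F2]{F2} O.~Fujino, Fundamental theorems for semi log canonical pairs, Algebr. Geom. 1 (2014).
\bibitem[F3]{F3} O.~Fujino, Foundations of the minimal model program, MSJ Memoirs 35, 2017.
\bibitem[F4]{F4} O.~Fujino, Fundamental properties of basic slc-trivial fibrations, arXiv:1804.11134.
\bibitem[FL1]{FL1} O.~Fujino, H.~Liu, On normalization of quasi-log canonical pairs, arXiv:1711.10060.
\bibitem[FL2]{FL2} O.~Fujino, H.~Liu, Fujita-type freeness for quasi-log canonical curves and surfaces, arXiv:1804.11141.
\bibitem[FO]{FO} K.~Fujita, Y.~Odaka, On the K-stability of Fano varieties and anticanonical divisors, Tohoku Math. J. 70 (2018).
\bibitem[GL]{GL} L.~Ghidelli, J.~Lacini, Logarithmic bounds on Fujita's conjecture, Proc. Lond. Math. Soc. (2024).
\bibitem[Han]{Han} J.~Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.
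\bibitem[Hei]{Hei} G.~Heier, Effective freeness of adjoint line bundles, Doc. Math. 7 (2002).
\bibitem[He]{He} S.~Helmke, On Fujita's conjecture, Duke Math. J. 88 (1997).
\bibitem[JM]{JM} M.~Jonsson, M.~Musta\c t\u a, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012).
\bibitem[KaM]{KaM} T.~Kawachi, V.~Ma\c sek, Reider-type theorems on normal surfaces, J. Algebraic Geom. 7 (1998).
\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.
\bibitem[La]{La} A.~Langer, Adjoint linear systems on normal surfaces, J. Algebraic Geom. 8 (1999).
\bibitem[Li]{Li} C.~Li, Minimizing normalized volumes of valuations, Math. Z. 289 (2018).
\bibitem[LLX]{LLX} C.~Li, Y.~Liu, C.~Xu, A guided tour to normalized volume, in Geometric Analysis, Progr. Math. 333, 2020.
\bibitem[L1]{L1} H.~Liu, The Angehrn--Siu type effective freeness for quasi-log canonical pairs, arXiv:1601.01028.
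\bibitem[L2]{L2} H.~Liu, Fujita-type freeness for quasi-log canonical threefolds, arXiv:1902.08581.
\bibitem[LX]{LX} Y.~Liu, C.~Xu, K-stability of cubic threefolds, Duke Math. J. 168 (2019).
\bibitem[O]{O} OpenAI, Fujita's freeness conjecture, preprint, September 2026, github.com/openai/math.
\bibitem[T]{T} S.~Takagi, Formulas for multiplier ideals on singular varieties, Amer. J. Math. 128 (2006).
\bibitem[XZ]{XZ} C.~Xu, Z.~Zhuang, Uniqueness of the minimizer of the normalized volume function, Camb. J. Math. 9 (2021).
\end{thebibliography}
\end{document}
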